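\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,allcolors=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}

\title{A short proof that Kolmogorov--Loveland randomness\\
       is weaker than Martin-L\"of randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Meng recently showed that a sequence can fail a Martin-L\"of
test although no computable strategy, reading its bits in an adaptive
order, wins unbounded capital on it. We give a short elementary proof
of their theorem. As they do, we condition fair-coin measure on parity
equations over disjoint finite blocks. We obtain the blocks from one
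extremal choice, a computable sequence of finite sets whose members are
nearly as unlikely as possible to be read completely. Each block has a
deadline, and almost surely only finitely many bits determined by the
equations are read after their deadlines. All other bets are controlled
by averaging. The proof needs no square-summable wagers, weak limits
or random matrices.
\end{abstract}

\section{Introduction}

An infinite binary sequence may be called random because it passes
statistical tests, or because nobody can get rich by betting on it.
Martin-L\"of randomness~\cite{MartinLof} takes the first view and
requires the sequence to avoid every effectively null set.
Kolmogorov--Loveland randomness~\cite{MSU} takes the second. Its
bettors are computable, and they may use the bits already seen to
decide which position to bet on next. The first notion implies the
second. Whether the converse holds was a long-standing
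question~\cite[Question~6.2]{MillerNies}.

Merkle et al.~\cite{MMNRS} showed that the notions are close: of the
two halves of a computable splitting of a Kolmogorov--Loveland random
sequence, at least one is Martin-L\"of random. Kastermans and
Lempp~\cite{KastermansLempp} obtained a separation for bettors whose
order of play is fixed in advance. For adaptive bettors,
Petrovi\'c~\cite{Petrovic} used congruence conditions to defeat all
strategies inside a single effectively open set of arbitrarily small
measure. Liu and Meng~\cite{LM} then settled the question by proving
the following theorem.

\begin{theorem}[Liu and Meng]
\label{thm:main}
There are a Martin-L\"of test \((U_m)_{m\ge1}\) and a probability
measure \(\rho\) on infinite binary sequences such that
\(\operatorname{supp}(\rho)\subseteq\bigcap_{m\ge1}U_m\) and
\(\rho\)-almost every sequence is Kolmogorov--Loveland random.
Consequently Martin-L\"of randomness is strictly stronger than
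Kolmogorov--Loveland randomness.
\end{theorem}

Their proof rests on three lemmas. The first makes the wager fractions
of every strategy square-summable. The second extracts pools of
positions from weak limits in \(L^2\). The third uses the probabilistic
method to find a short list of sparsely supported matrices in each
pool. Kjos-Hanssen~\cite{KH} has adapted this construction to questions
of base dependence and lowness, and we know of no other proof of the
theorem. The proof given here uses none of the three lemmas. Their place
is taken by the standard savings trick and by Lemma~\ref{lem:blocks},
which needs only the definition of an infimum and Markov's inequality.

We keep the framework of~\cite{LM}. The measure \(\rho\) is fair-coin
measure conditioned on a system of parity equations on each of
infinitely many disjoint blocks. Under \(\rho\), a queried bit is fair
unless the equations and the earlier answers determine it, in which case
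the query is called a \emph{rank drop}. We also take from~\cite{LM} the
ideas of giving each block a deadline, of computing the right-hand side
of its equations by an averaging argument, and of comparing measures
just before the first rank drop on any of the remaining blocks. The
distinction between reading all of a set and leaving much of it unread
already appears in~\cite{Petrovic}.

The first simplification is that the size of the wagers does not matter.
Play up to a deadline is a finite computation, so we can choose the
right-hand side to control the expected capital itself, much as in the
usual diagonalization against a computable martingale. It then suffices
that only finitely many rank drops come after their deadlines. This
requirement concerns only which positions are read, and when.

The second simplification is the way we meet that requirement. We merge
all strategies into one gambler who tosses coins. Among computable
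sequences of finite sets tending to infinity, we take one that nearly
minimizes the probability that a member is ever read completely. Passing
to unions of \(2^r\) members cannot improve much on this. A search
therefore finds such a union, and a deadline, for which ever reading any
one of the members is almost the same event as reading all of them by
the deadline. We impose \(r\) equations on the union so that a rank drop
requires reading half of the members. A rank drop after the deadline is
then unlikely.

Section~\ref{sec:test} describes the equations and the test.
Section~\ref{sec:preparing} provides the gambler and the candidate
blocks, Section~\ref{sec:construction} selects one constraint at each
stage, and Section~\ref{sec:capital} bounds the capital.

\section{Preliminaries}
\label{sec:preliminaries}

We write \(\lambda\) for fair-coin measure on \(2^\N\), where
\(\N=\{0,1,\ldots\}\). In computations, finite sets are given by
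complete lists of their elements, and clopen sets by finite lists of
cylinders. A \emph{Martin-L\"of test} consists of uniformly effectively
open sets \(U_m\), \(m\ge1\), with \(\lambda(U_m)\le2^{-m}\). A sequence
is \emph{Martin-L\"of random} if it lies outside \(\bigcap_mU_m\) for
every such test.

A \emph{strategy} is a pair \((\pi,d)\) of total computable functions on
finite binary strings. When the answers so far form the string \(v\),
the strategy holds the real capital \(d(v)\ge0\) and queries the
position \(\pi(v)\in\N\), which must differ from the positions it has
already queried. The capital starts at \(1\) and satisfies
\(d(v0)+d(v1)=2d(v)\). The strategy \emph{succeeds} on \(X\in2^\N\) if
its capital is unbounded when each query \(a\) receives the answer
\(X(a)\). If no strategy succeeds on \(X\), then \(X\) is
\emph{Kolmogorov--Loveland random}. This is the definition used
in~\cite{LM}. Allowing partial strategies gives the same
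notion~\cite{MillerNies}.

Under \(\lambda\) the capital of a strategy is a nonnegative martingale,
so it exceeds \(2^m\) at some time with probability at most \(2^{-m}\).
These events are uniformly effectively open and thus form a
Martin-L\"of test. This shows that Martin-L\"of randomness implies
Kolmogorov--Loveland randomness, and it remains to construct the test
and the measure of Theorem~\ref{thm:main}.

\section{Parity constraints and the test}
\label{sec:test}

A \emph{block of rank \(r\ge1\)} is a finite set \(G\subset\N\) together
with a surjective labelling \(\ell:G\to\F_2^r\). The \(2^r\) sets
\(\ell^{-1}(u)\) are its \emph{pieces}. Each \emph{syndrome}
\(y\in\F_2^r\) defines a constraint
\[
 E(G,y)=\Bigl\{X\in2^\N:\sum_{a\in G}X(a)\,\ell(a)=y\Bigr\}.
\]
These clopen sets partition \(2^\N\), and each has measure \(2^{-r}\).

\paragraph{Rank drops.}
Suppose that positions are read one at a time, and consider the span of
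the labels of the unread positions of \(G\). A query that makes this
span smaller is a \emph{rank drop on \(G\)}. The span begins as
\(\F_2^r\), so reading all of \(G\) causes at least one rank drop. We
use three further facts.
\begin{enumerate}
\item[(R1)] If no rank drop has occurred, every assignment to the
positions read so far has the same probability under
\(\lambda(\,\cdot\mid E(G,y))\) as under \(\lambda\). Indeed, the unread
labels span \(\F_2^r\), so all assignments to the read part of \(G\)
extend to equally many solutions on \(G\).
\item[(R2)] If the query \(a\in G\) is not a rank drop, then \(\ell(a)\)
is a sum, possibly empty, of labels of other unread positions. Flipping
the bits at \(a\) and at those positions changes the answer to the
query. It preserves \(\lambda\), the set \(E(G,y)\), all earlier answers
and all bits outside \(G\).
\item[(R3)] Once a rank drop has occurred, at least half of the pieces
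have been read completely. Indeed, the unread labels lie in a proper
subspace, which contains at most half of \(\F_2^r\).
\end{enumerate}
The last fact is the familiar distance property of the Hadamard code.

\paragraph{One test for all computable sequences of constraints.}
Let \((\varphi_e)_{e\ge0}\) be an effective list of the partial
computable functions from \(\N\) to clopen sets. Define
\[
 U_m=\bigcup\bigl\{\varphi_e(r):e\ge0,\ r\ge e+m+2,\
 \varphi_e(r)\text{ is defined},\
 \lambda(\varphi_e(r))\le2^{-r}\bigr\}.
\]
These sets are uniformly effectively open, and
\(\lambda(U_m)\le\sum_{e\ge0}2^{-e-m-1}=2^{-m}\). If \((E(r))_{r\ge z}\)
is any computable sequence of clopen sets with
\(\lambda(E(r))\le2^{-r}\), then for each \(m\),
\begin{equation}
 E(r)\subseteq U_m\qquad\text{for all sufficiently large }r.
 \label{eq:test}
\end{equation}

\section{Preparing the gambler and the blocks}
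\label{sec:preparing}

Section~\ref{sec:gambler} reduces the theorem to defeating a single
opponent. Section~\ref{sec:blocks} finds blocks suited to the way this
opponent reads its input.

\subsection{One gambler for all strategies}
\label{sec:gambler}

A \emph{gambler} plays on an input \(X\) in steps \(1,2,\ldots\), using
a sequence \(Z\in2^\N\) of coin tosses. At each step it first acts and
then sees the next coin. An action is either to wait, or to query an
unread position with a rational wager \(h\in[-1,1]\). In the latter case
the answer \(b\) multiplies the capital by the factor
\(1+(2b-1)h\in[0,2]\). The action is a total computable function of the
\emph{history}, the record of the coins and answers of the previous
steps. We write \(C_t\) for the capital after \(t\) steps, with
\(C_0=1\). Left-to-right betting with coin tosses is studied
in~\cite{BussMinnes,BDS}.

\begin{lemma}
\label{lem:gambler}
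There is a gambler such that, whenever \(X\) is not Kolmogorov--Loveland
random, \(C_t\to\infty\) on \(X\) for a set of coin sequences \(Z\) of
positive \(\lambda\)-measure.
\end{lemma}

\begin{proof}
The gambler waits for the first coin equal to \(1\). If \(e\) zeros came
before it, the gambler follows the \(e\)th program from then on. It runs
this program on the current string of answers, one computation step at
each step of play, and waits in the meantime. When the program returns
an unread position and a rational wager in \([-1,1]\), the gambler makes
that bet and starts the next computation. After any other output it
waits forever. Every program is chosen with positive probability, so it
suffices to find one whose capital tends to infinity on \(X\).

Let \((\pi,d)\) succeed on \(X\). We apply two standard modifications,
rounding and saving (see~\cite{DH}). Compute a rational \(q(v)\) within
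\(2^{-|v|-3}\) of \((d(v1)-d(v))/2\). Let \(d'\) start at \(1\) and
satisfy \(d'(vb)=d'(v)+(2b-1)q(v)\). Then \(|d'-(1+d)/2|<1/4\), so
\(d'\) is a positive rational capital function that is unbounded on
\(X\). Next let \(d_k\) follow \(d'\) until its value is first at least
\(2^k\) and stay constant afterwards, and put
\(d''=\sum_{k\ge1}2^{-k}d_k\). Since \(d_k(v)=d'(v)\) for \(k\ge|v|\),
the values of \(d''\) are positive rationals that can be computed
exactly. On \(X\) each summand is eventually at least \(1\), so \(d''\)
tends to infinity. The required program maps \(v\) to the position
\(\pi(v)\) and the wager \(d''(v1)/d''(v)-1\).
\end{proof}

Fix this gambler. From now on, events are sets of pairs \((Z,X)\), a set
of inputs is regarded as an event in the obvious way, and
\(P=\lambda\times\lambda\). We identify a history with the event that
it occurs. This event prescribes the coins seen and the input bits at
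the positions read, and nothing else. The histories of a given length
form a finite set that can be listed effectively.

\subsection{Blocks with deadlines}
\label{sec:blocks}

For a finite set \(I\subset\N\), let \(A_t(I)\) be the event that the
gambler has read all of \(I\) by step \(t\), and put
\(A(I)=\bigcup_tA_t(I)\). The events \(A_t(I)\) are clopen and
computable from \(t\) and \(I\), and they increase with \(t\). For a
block \(G\), let \(F(G)\) be the event that a rank drop on \(G\) ever
occurs. An \emph{array} is a computable sequence \((I_n)_{n\ge0}\) of
nonempty finite sets with \(\min I_n\ge n\).

Part (b) of the next lemma makes a rank drop after the deadline
unlikely. Parts (a) and (c) link consecutive stages of the construction.
They will ensure that a gambler who misses one deadline is unlikely to
meet the next.

\begin{lemma}
\label{lem:blocks}
Let \((J_n)\) be an array and let \(\delta>0\) be rational. There is a
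computable sequence of blocks \(G(r)\) of rank \(r\) and deadlines
\(T(r)\), for \(r\ge1\), with \(\min G(r)\ge r\) and \(T(r)\ge r\), such
that the following hold for the events \(D(r)=A_{T(r)}(G(r))\).
\begin{enumerate}
\item[\textup{(a)}] Each \(G(r)\) contains some \(J_n\).
\item[\textup{(b)}] \(P\bigl(F(G(r))\setminus D(r)\bigr)\le2\delta\) for
every \(r\).
\item[\textup{(c)}] There is \(r_*\) such that
\(P\bigl(A(G(s))\setminus D(r)\bigr)\le3\delta\) for all \(r,s\ge r_*\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
 \alpha=\inf_{\text{arrays }(I_n)}\ \sup_n P(A(I_n)).
\]
Fix a rational \(\beta\) with \(\beta<\alpha<\beta+\delta\), and an
array \((I_n)\) with \(P(A(I_n))<\beta+\delta\) for all \(n\). Enlarging
a set only makes it harder to read, so after replacing \(I_n\) by
\(I_n\cup J_n\) we may assume that \(J_n\subseteq I_n\).

Given \(r\) and \(n\), go through \(I_{r+n},I_{r+n+1},\ldots\) and
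greedily select \(2^r\) pairwise disjoint sets. This is possible because
\(\min I_k\ge k\). Let \(H_{r,n}\) be the block whose pieces are these
sets, labelled by \(\F_2^r\) in lexicographic order. For fixed \(r\) the
sequence \((H_{r,n})_n\) is an array, so
\(\sup_nP(A(H_{r,n}))\ge\alpha>\beta\). A search therefore finds \(n\)
and \(T\ge r\) with \(P(A_T(H_{r,n}))>\beta\). Set \(G(r)=H_{r,n}\) and
\(T(r)=T\) for the first pair found. Then (a) holds. Every piece \(I\)
of \(G(r)\) satisfies
\begin{equation}
 D(r)\subseteq A(G(r))\subseteq A(I),\qquad
 \beta<P(D(r))\le P(A(I))<\beta+\delta .
 \label{eq:squeeze}
\end{equation}
In particular \(P(A(I)\setminus D(r))<\delta\). By (R3), each point of
\(F(G(r))\setminus D(r)\) belongs to \(A(I)\setminus D(r)\) for at least
half of the pieces \(I\). Markov's inequality gives (b).

For (c), we claim that \(P(D(r)\cap D(s))\ge\beta-2\delta\) whenever
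\(r\) and \(s\) are both sufficiently large. This inequality is
decidable. If the claim were false, then given \(n\) we could search for
\(r,s>n\) violating it and put \(K_n=G(r)\cup G(s)\). This defines an
array, and \eqref{eq:squeeze} gives
\[
 P(A(K_n))=P\bigl(A(G(r))\cap A(G(s))\bigr)
 \le P(D(r)\cap D(s))+2\delta<\beta
\]
for every \(n\), contrary to \(\beta<\alpha\). Thus for all large \(r\)
and \(s\),
\[
 P\bigl(A(G(s))\setminus D(r)\bigr)
 \le P(A(G(s)))-P(D(r)\cap D(s))
 \le(\beta+\delta)-(\beta-2\delta)=3\delta .\qedhere
\]
\end{proof}

\section{Choosing the constraints}
\label{sec:construction}

Stage \(j\ge1\) receives an array from the previous stage. It chooses a
block \(G_j\) disjoint from the earlier blocks, a deadline
\(T_j>T_{j-1}\) and a constraint \(E_j\subseteq U_j\) on \(G_j\), and it
passes a new array on. We begin with \(T_0=0\) and the array
\((\{n\})_n\). The stages need not be uniformly computable. Each one
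uses only finitely much information about its predecessors, including a
program for the array.

Write \(P_j=P(\,\cdot\mid E_1\cap\cdots\cap E_j)\), with \(P_0=P\), and
let \(\Ex_j\) denote expectation under \(P_j\). Put
\(\delta_j=2^{-j}\lambda(E_1\cap\cdots\cap E_{j-1})\). Then
\begin{equation}
 \delta_{j+1}\le\delta_j/2,\qquad
 P_{j-1}(B)\le2^{-j}P(B)/\delta_j\quad\text{for every event }B.
 \label{eq:density}
\end{equation}
A rank drop on \(G_k\) is \emph{late} if it occurs after step \(T_k\).
Let \(C^j_t\) be the product of the gambler's factors through step
\(t\), omitting the factors at late rank drops on
\(G_1,\ldots,G_{j-1}\). Both \(\delta_j\) and \(C^j_t\) are defined
when stage \(j\) begins.

\paragraph{Candidates and syndromes.}
Apply Lemma~\ref{lem:blocks} to the array received, with
\(\delta=\delta_j\), to obtain \(G(r)\), \(T(r)\), \(D(r)\) and \(r_*\).
Choose \(z\) larger than \(r_*\), than \(T_{j-1}\), than all positions
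in earlier blocks, and than all positions queried in any history of
length \(T_{j-1}\). For \(r\ge z\), let \(Q(r)\) be the event that a
rank drop on \(G(r)\) occurs by step \(T(r)\) but \(D(r)\) fails. Put
\[
 \Phi_r=C^j_{T(r)}+\mathbf 1_{Q(r)} .
\]
As \(G(r)\) is disjoint from the earlier blocks, the events
\(E(G(r),y)\) form a partition into sets of \(P_{j-1}\)-probability
\(2^{-r}\). Hence some syndrome \(y\) satisfies
\begin{equation}
 \Ex_{j-1}\bigl[\Phi_r\mid E(G(r),y)\bigr]\le\Ex_{j-1}[\Phi_r].
 \label{eq:average}
\end{equation}
Let \(E(r)=E(G(r),y)\) for the first such \(y\). The value of \(\Phi_r\)
is a rational computed from the history of length \(T(r)\). Both sides
of \eqref{eq:average} are therefore finite rational sums, computable
from \(r\) and \(y\), and the sequence \((E(r))_{r\ge z}\) is
computable.

\paragraph{Rank and next array.}
By \eqref{eq:test} we can fix \(r\ge z\) with \(E(r)\subseteq U_j\). Let
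\(G_j,T_j,D_j,Q_j,E_j\) be \(G(r),T(r),D(r),Q(r),E(r)\) for this \(r\),
and put \(F_j=F(G_j)\). Pass the array \((G(r+n))_{n\ge0}\) to stage
\(j+1\). This completes stage \(j\).

\paragraph{The resulting estimates.}
By Lemma~\ref{lem:blocks}(a), the block \(G_{j+1}\) contains one of the
stage-\(j\) candidates \(G(s)\) with \(s\ge r\), so
\(D_{j+1}\subseteq A(G(s))\). Parts (b) and (c) at stage \(j\) now give
\begin{equation}
 P(F_j\setminus D_j)\le2\delta_j,\qquad
 P(D_{j+1}\setminus D_j)\le3\delta_j .
 \label{eq:chain}
\end{equation}
Since \(Q_j\subseteq F_j\setminus D_j\), we have
\(P_{j-1}(Q_j)\le2^{1-j}\) by \eqref{eq:density}. Thus
\eqref{eq:average} yields
\begin{equation}
 \Ex_j\bigl[C^j_{T_j}\bigr]+P_j(Q_j)
 \le\Ex_{j-1}\bigl[C^j_{T_j}\bigr]+2^{1-j}.
 \label{eq:stage}
\end{equation}

\section{Bounding the capital and proof of the theorem}
\label{sec:capital}

Define \(\rho\) by making the following choices independently: on each
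\(G_j\) a uniformly random solution of the constraint \(E_j\), and at
each position outside the blocks a fair bit. The closed set
\(\bigcap_jE_j\) has \(\rho\)-measure one, so
\[
 \operatorname{supp}(\rho)\subseteq\bigcap_{j\ge1}E_j
 \subseteq\bigcap_{j\ge1}U_j .
\]
Put \(P_\infty=\lambda\times\rho\), with expectation \(\Ex_\infty\). We
shall show that \(P_\infty(C_t\to\infty)=0\).

\paragraph{Probabilities of histories.}
Under both \(P_\infty\) and \(P_j\), the coins, the blocks and the
remaining bits are independent. The two measures differ only on the
blocks \(G_k\) with \(k>j\). Applying (R1) to each of these blocks, we
obtain for every \(j\ge0\)
\begin{equation}
 P_\infty(w)=P_j(w)\quad
 \text{if the history \(w\) has no rank drop on any \(G_k\) with \(k>j\).}
 \label{eq:compare}
\end{equation}
By the choice of \(z\) at later stages, no block \(G_k\) with \(k>j\)
is queried in the first \(T_j\) steps. So \(P_\infty\) and \(P_j\) agree
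on all histories of length \(T_j\).

\paragraph{Capital without the late rank drops.}
Let \(C^*_t\) be the product of the gambler's factors through step
\(t\), omitting the factors at all late rank drops. Since the deadlines
increase, \(C^*_t=C^j_t\) for \(t\le T_j\).

Under \(P_{j-1}\), the process \(C^j_t\) is a martingale for
\(t\ge T_{j-1}\). To see this, fix a history of such a length \(t\) that
has positive probability. It determines the next action. If the action
is to wait, then \(C^j_{t+1}=C^j_t\). The same holds for a rank drop on
one of \(G_1,\ldots,G_{j-1}\), because that drop is late. Any other
query has a conditionally fair answer. This follows from (R2) for a
position in one of these blocks, and from independence for a position
outside them. Hence
\(\Ex_{j-1}[C^j_{T_j}]=\Ex_{j-1}[C^j_{T_{j-1}}]\). Substituting this in
\eqref{eq:stage} and applying \eqref{eq:compare} to both sides gives
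\[
 \Ex_\infty\bigl[C^*_{T_j}\bigr]+P_\infty(Q_j)
 \le\Ex_\infty\bigl[C^*_{T_{j-1}}\bigr]+2^{1-j}.
\]
We sum these inequalities, using \(C^*_0=1\), to get
\begin{equation}
 \Ex_\infty\bigl[C^*_{T_n}\bigr]+\sum_{j=1}^nP_\infty(Q_j)\le3
 \qquad\text{for every }n.
 \label{eq:total}
\end{equation}
By Fatou's lemma, \(\liminf_nC^*_{T_n}\) is finite \(P_\infty\)-almost
surely.

\paragraph{Finitely many late rank drops.}
Let \(L_j\) be the event that there is a rank drop on one of
\(G_j,G_{j+1},\ldots\) and that the earliest of all these drops comes
after step \(T_j\). On \(L_j\), the event \(F_k\) holds for some
\(k\ge j\). Also \(D_j\) fails, since reading all of \(G_j\) by step
\(T_j\) would have caused a rank drop by then. So either \(D_k\) fails
too, or \(D_{i+1}\setminus D_i\) holds for some \(i\) with \(j\le i<k\).
By \eqref{eq:chain} and \eqref{eq:density},
\[
 P(L_j)\le\sum_{k\ge j}
 \bigl(P(F_k\setminus D_k)+P(D_{k+1}\setminus D_k)\bigr)
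 \le5\sum_{k\ge j}\delta_k\le10\,\delta_j .
\]
A history determines whether the next step is a rank drop, and on which
block. Thus \(L_j\) is a disjoint union of histories, each ending just
before the earliest drop on \(G_j,G_{j+1},\ldots\). Equation
\eqref{eq:compare} applies to these histories with \(j-1\) in place of
\(j\). Together with \eqref{eq:density} it gives
\begin{equation}
 P_\infty(L_j)=P_{j-1}(L_j)\le10\cdot2^{-j}.
 \label{eq:late}
\end{equation}

Suppose that \(G_j\) has a late rank drop. Then \(D_j\) fails. If
\(G_j\) also has a rank drop by step \(T_j\), then \(Q_j\) holds. If it
does not, then \(L_j\) holds, because the later blocks are not queried
by step \(T_j\). By \eqref{eq:total} and \eqref{eq:late}, the sum
\(\sum_jP_\infty(Q_j\cup L_j)\) is finite. The Borel--Cantelli lemma
shows that almost surely only finitely many blocks have a late rank
drop. Blocks are finite, so the total number \(N\) of late rank drops is
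finite \(P_\infty\)-almost surely.

\paragraph{Capital of the gambler.}
Every omitted factor is at most \(2\), so \(C_t\le2^NC^*_t\) for all
\(t\). Hence \(\liminf_tC_t<\infty\) holds \(P_\infty\)-almost surely.
By Fubini's theorem, for \(\rho\)-almost every \(X\) the coin sequences
with \(C_t\to\infty\) form a \(\lambda\)-null set. By
Lemma~\ref{lem:gambler}, every such \(X\) is Kolmogorov--Loveland
random. This completes the proof of Theorem~\ref{thm:main}.\qed

\paragraph{Remark.}
The construction works against any gambler, and this gives a little
more. In Lemma~\ref{lem:gambler}, let the chosen program use the coins
after the first \(1\) as an oracle, with the gambler waiting for any
coin it has not yet seen. Rounding and saving relativize. So if \(X\) is
not Kolmogorov--Loveland random relative to \(Y\), then \(C_t\to\infty\)
on \((0^e1Y,X)\) for some \(e\). For the measure \(\rho\) built against
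this gambler, \(\rho\)-almost every sequence is therefore
Kolmogorov--Loveland random relative to \(\lambda\)-almost every oracle,
while it still fails the unrelativized test \((U_m)\).

\section*{Use of generative AI}
This proof was developed and written by Claude, an AI model made by
Anthropic, starting from~\cite{LM}. It has not been formally verified.

\begin{thebibliography}{99}

\bibitem{BDS}
L.~Bienvenu, V.~Delle Rose and T.~Steifer,
Probabilistic vs deterministic gamblers,
arXiv:2112.04460, 2021.

\bibitem{BussMinnes}
S.~Buss and M.~Minnes,
Probabilistic algorithmic randomness,
\emph{J. Symbolic Logic} 78 (2013), 579--601.

\bibitem{DH}
R.~G. Downey and D.~R. Hirschfeldt,
\emph{Algorithmic Randomness and Complexity},
Springer, 2010.

\bibitem{KastermansLempp}
B.~Kastermans and S.~Lempp,
Comparing notions of randomness,
\emph{Theoret. Comput. Sci.} 411 (2010), 602--616.

\bibitem{KH}
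B.~Kjos-Hanssen,
Base dependence and lowness for Kolmogorov--Loveland randomness,
arXiv:2611.39150, 2026.

\bibitem{LM}
C.~Liu and B.~Meng,
Separating Kolmogorov--Loveland randomness from Martin-L\"of randomness,
arXiv:2611.31004, 2026.

\bibitem{MartinLof}
P.~Martin-L\"of,
The definition of random sequences,
\emph{Information and Control} 9 (1966), 602--619.

\bibitem{MMNRS}
W.~Merkle, J.~S. Miller, A.~Nies, J.~Reimann and F.~Stephan,
Kolmogorov--Loveland randomness and stochasticity,
\emph{Ann. Pure Appl. Logic} 138 (2006), 183--210.

\bibitem{MillerNies}
J.~S. Miller and A.~Nies,
Randomness and computability: open questions,
\emph{Bull. Symbolic Logic} 12 (2006), 390--410.

\bibitem{MSU}
An.~A. Muchnik, A.~L. Semenov and V.~A. Uspensky,
Mathematical metaphysics of randomness,
\emph{Theoret. Comput. Sci.} 207 (1998), 263--317.

\bibitem{Petrovic}
T.~Petrovi\'c,
Kolmogorov--Loveland betting strategies lose the Betting game on open sets,
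\emph{Theoret. Comput. Sci.} (2025), article 115177; arXiv:2403.19817.

\end{thebibliography}

\end{document}
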